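\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gG}{\mathsf{G}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\Ll}{\mathfrak{l}}
\newcommand{\Ls}{\mathfrak{s}}
\newcommand{\La}{\mathfrak{a}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ml}{\langle}
\newcommand{\mr}{\rangle}
\DeclareMathOperator{\diag}{diag}
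\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title{Homogeneous Finsler spaces with positive flag curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The simply connected homogeneous spaces which carry an invariant Riemannian metric of positive sectional curvature were found by Berger, Wallach, Aloff--Wallach and B\'erard Bergery \cite{Be,Wa,AW,BB}. After the corrections in \cite{Wi,XW}, a complete proof of the classification was given by Wilking and Ziller \cite{WZ}. The same problem for Finsler metrics with positive flag curvature is surveyed in \cite{DX}. In even dimensions the list does not change \cite{XDHH}. In odd dimensions Xu--Deng \cite{XD1} and Xu--Ziller \cite{XZ} assumed that the metric is reversible, i.e.\ $F(-v)=F(v)$, and reduced the problem to five spaces which they left undecided. These were later ruled out within a special class of metrics \cite{XX}, and as far as we know no example outside the Riemannian list has been found. We complete the classification of reversible metrics. The list grows by exactly three spaces.

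\begin{main}\label{A}
Let a compact connected Lie group $\gK$ act almost effectively and transitively on a simply connected manifold $\gK/\gH$. Then $\gK/\gH$ admits a $\gK$-invariant reversible Finsler metric with positive flag curvature if and only if either it admits a $\gK$-invariant Riemannian metric with positive sectional curvature, as classified in \cite{WZ}, or $(\gK,\gH)$ is locally isomorphic to one of the first three pairs in Table A.
\end{main}

\begin{table}[!h]
\renewcommand{\arraystretch}{1.2}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$\gK$&$\gH$&$\dim\gK/\gH$&positive curvature\\
\hline\hline
$\Sp(2)$&$\diag(z,z)$&9&yes\\ \hline
$\Sp(2)$&$\diag(z^3,z)$&9&yes\\ \hline
$\gG_2$&$\SU(2)$&11&yes\\ \hline\hline
$\SU(4)$&$\diag(zU,z,\bar z^3)$&11&no\\ \hline
$\Sp(3)$&$\diag(z,z,q)$&17&no\\ \hline
\end{tabular}
\smallskip

Table A: The five candidates for reversible metrics.
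\end{center}
\end{table}

Here $z\in\mathsf{U}(1)$, $U\in\SU(2)$ and $q\in\Sp(1)$, and $\SU(2)\subset\gG_2$ is the normal subgroup of $\SO(4)$ belonging to a long root. None of these five spaces has an invariant Riemannian metric of positive curvature \cite{WZ}. We rely on the following reduction \cite[Theorem A and its Corollary]{XZ}, which builds on \cite{XDHH,XD1,WZ}: if $\gK/\gH$ is as in Theorem \ref{A} and has an invariant reversible Finsler metric with positive flag curvature, then it has an invariant Riemannian metric with positive curvature or it belongs to Table A. Thus our task is to prove the last column of the table.

Without reversibility the list grows by an infinite family, with a member in every odd dimension $\ge5$.

\begin{main}\label{B}
For every $n\ge2$ the Stiefel manifold $\SO(n+2)/\SO(n)$ admits an $\SO(n+2)$-invariant Finsler metric with positive flag curvature.
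\end{main}

This includes $\Sph^2\times\Sph^3$ and $\Sph^6\times\Sph^7$. By Theorem \ref{A} these metrics cannot be reversible. Xu and Deng \cite{XD2} had found non-negatively curved invariant metrics on the same spaces for which every tangent plane contains some positively curved flag, and one of their metrics is our starting point. Positively curved Riemannian metrics on $\Sph^2\times\Sph^3$, necessarily inhomogeneous, were recently announced in \cite{GFL}, following Brendle and Hung \cite{BH}.

All our examples can be chosen arbitrarily close to the normal homogeneous metric. We deform the dual metric linearly and study the third order term of the curvature. For invariant Riemannian metrics this expansion is due to Huizenga--Tapp and Schwachh\"ofer--Tapp \cite{HT,ST}, and a third order term is also decisive in \cite{BH}. In the Finsler case the term involves four derivatives of the deformation, which leaves enough room to make it positive.

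Section \ref{sec:tools} contains the general tools. In Section \ref{sec:three} we rule out the two groups of rank three. The reversible examples are constructed in Sections \ref{sec:g2} and \ref{sec:sp2}, and Theorem \ref{B} is proved in Section \ref{sec:stiefel}.

\section{Obstructions and a criterion for positive curvature}\label{sec:tools}

Fix a biinvariant inner product on $\Lk$ and let $\Lp=\Lh^\perp$. Subscripts denote orthogonal projections. A function on $\Lp\setminus0$ is \emph{admissible} if it is smooth, $\Ad_\gH$-invariant and positively homogeneous of degree two. An invariant Finsler metric $F$ is determined by the Legendre transform of $\frac12F^2$, which we write as $\frac12|\xi|^2+P(\xi)$ with $P$ admissible. At $\xi\in\Lp\setminus0$ we put
\[
p=\grad P,\qquad B=\Hess P,\qquad A=I+B,\qquad G=A^{-1}.
\]
Every admissible $P$ with $A>0$ defines a metric, which is reversible if and only if $P$ is even. The covector $\xi$ corresponds to the tangent vector $u=\xi+p=A\xi$, and the fundamental tensor at $u$ is $\ml\cdot,\cdot\mr_G=\ml G\cdot,\cdot\mr$.

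Invariance of $P$ gives $[\xi,p]\in\Lp$, and hence $[\eta,p]+[\xi,B\eta]\in\Lp$ for all $\eta\in\Lp$. The geodesics are the curves $g(t)\gH$ with $g^{-1}\dot g=u$ and $\dot\xi=[\xi,p]$. We let pairs $(\xi,\eta)$ in $\Lp$ evolve by
\[
\dot\xi=[\xi,p],\qquad \dot\eta=[\eta,p]_\Lp ,
\]
and write $Dv=\dot v+[p,v]$ for curves $v$ in $\Lk$. Put
\[
b=[\xi,\eta],\qquad a=[p,\eta]_\Lh,\qquad \beta=[\xi,B\eta]_\Lp .
\]
Then $D\xi=0$, $D\eta=a$ and $[\xi,B\eta]=a+\beta$. In particular the flow preserves orthonormal pairs. Our main object is
\[
T=\tfrac12\tfrac{d^2}{dt^2}\ml B\eta,\eta\mr+\ml D(B\eta),a-\beta\mr+\ml B\beta,\beta\mr .
\]
It is defined for every admissible $P$, depends only on the $4$-jet of $P$ at $\xi$, and is homogeneous of degree three in $P$.

A general formula for the flag curvature of a homogeneous space is due to Huang \cite{Hu}. We need one adapted to the dual metric, and derive it directly.

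\begin{lem}\label{formula}
The curvature operator $R_u$ satisfies
\[
\ml R_uA\eta,A\eta\mr_G=|b|^2+3\ml a,b\mr+3|a|^2+T-\tfrac34\bigl|(b+D(B\eta))_\Lp-B\beta\bigr|_G^2 .
\]
\end{lem}

\begin{proof}
For a curve $q(t)$ in $\Lp$ let $\nabla q=\dot q+[u,q]=Dq+[\xi,q]$. The left logarithmic derivative of $g\exp(\epsilon q)$ is $u+\epsilon\nabla q-\frac12\epsilon^2[q,\nabla q]+O(\epsilon^3)$. So if $q$ has compact support, the second variation of the energy is the integral of the left hand side of
\begin{equation}\label{index}
|(\nabla q)_\Lp|_G^2-\ml[\xi,q],\nabla q\mr=|q'|_G^2-\ml R_uq,q\mr_G+\tfrac d{dt}\ml Sq,q\mr .
\end{equation}
By the second variation formula \cite[Chapter 5]{BCS} it is also the integral of the first two terms on the right, where $q'=\dot q+Nq$ is the covariant derivative along the geodesic. Since the integrals agree for all such $q$, there is a symmetric $S(t)$ for which \eqref{index} holds pointwise and for all curves $q$.

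Let $L_v=[v,\cdot]_\Lp$. The terms linear in $\dot q$ give $GN+S=GL_u-\frac12L_\xi$. The covariant derivative is metric, so $GN-\frac12\dot G$ is skew. Hence
\[
2GN=\dot G+GL_u+L_uG-L_\xi,\qquad 2S=GL_u-L_uG-\dot G .
\]
Now let $\zeta=B\eta$ and insert $q=y=\eta+\zeta$. We have $\dot Gy=\dot\eta-G\dot y$ and
\[
\nabla\eta=b+a,\qquad [\xi,y]=b+a+\beta,\qquad \nabla y=b+2a+\beta+D\zeta .
\]
It follows that
\begin{align*}
2y'&=(\nabla y)_\Lp+A(\nabla\eta-[\xi,y])=(\nabla y)_\Lp-A\beta=(b+D\zeta)_\Lp-B\beta,\\
\ml Sy,y\mr&=\tfrac12\tfrac d{dt}\ml\eta,y\mr-\ml\nabla\eta,y\mr=\tfrac12\tfrac d{dt}\ml\zeta,\eta\mr-\ml b,\zeta\mr ,
\end{align*}
and \eqref{index} becomes
\[
\ml R_uy,y\mr_G=\tfrac d{dt}\ml Sy,y\mr+\ml b+a-\beta,\nabla y\mr+\ml A\beta,\beta\mr-3|y'|_G^2 .
\]
Finally $Db=[\xi,a]$ gives $\frac d{dt}\ml b,\zeta\mr=-|a|^2+\ml b,D\zeta\mr$, and the formula follows by expanding.
\end{proof}

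From now on a \emph{flag} is an orthonormal pair $(\xi,\eta)$ in $\Lp$ with $[\xi,\eta]=0$. We call $\xi$ its \emph{pole} and the span of $\xi$ and $\eta$ a \emph{flat}. Let $\cF$ be the compact set of all flags, and $\cZ=\cZ(P)$ the subset where $a=0$. We say that $P$ is \emph{good} on a set of flags if $T>0$ at those of its members which lie in $\cZ$. It is good \emph{over} a set of vectors if it is good on all flags with pole in that set.

\begin{lem}\label{criterion}
\begin{enumerate}
\item[a)] Let $(\xi,\eta)$ be a flag such that $p$ commutes with $\xi$ and $\eta$. Then
$T=\ml B\beta,\beta\mr-\ml[p,B\eta],\beta\mr$.
If $P$ defines a metric with positive flag curvature, this number is positive.
\item[b)] If $P$ is good on $\cF$, then $\epsilon P$ defines a metric with positive flag curvature for all small $\epsilon>0$.
\end{enumerate}
\end{lem}

\begin{proof}
In a) the pair $(\xi,\eta)$ is constant in $t$ and $a=b=0$. This gives the value of $T$, and $\ml R_uA\eta,A\eta\mr_G\le T$ by Lemma \ref{formula}.

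For b), since $R_uu=0$ and $u=A\xi$, it suffices to consider orthonormal pairs. Replacing $P$ by $\epsilon P$ multiplies $a$ by $\epsilon$, $D(B\eta)$ and $B\beta$ by $\epsilon^2$, and $T$ by $\epsilon^3$, while $G=I+O(\epsilon)$. The form $x^2+3xy+3y^2$ is positive definite. Hence there are constants $c,C>0$ such that the expression in Lemma \ref{formula} is at least
\[
c\,(|b|^2+\epsilon^2|a|^2)+\epsilon^3T-C\epsilon^4 .
\]
On a neighborhood of $\cZ$ the function $T$ has a positive lower bound, and outside of it $|a|^2+|b|^2$ has one.
\end{proof}

For a function $\sigma$ on $\Lp\setminus0$ we write $X\sigma=d\sigma([\xi,p])$ for its derivative along the flow of $P$, and $X_\phi\sigma$ if $P$ is replaced by $\phi$. At a flag we put $Y\sigma=d\sigma(\eta)$ and $Y^2\sigma=\Hess\sigma(\eta,\eta)$. The next lemma is our main tool for increasing $T$.

\begin{lem}[Square Lemma]\label{square}
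Let $(\xi,\eta)\in\cZ$, and let $\sigma$ be a smooth vector valued function such that $|\sigma|^2$ is admissible. Assume that at this flag
\[
\sigma=X\sigma=Y\sigma=0,\qquad\text{and}\qquad X^2\sigma=0\ \text{ or }\ Y^2\sigma=0 .
\]
Put $m=d\sigma(\beta)$ and $n=YX\sigma-m$. If we add $\frac c2|\sigma|^2$ to $P$, then $p$ and $B\eta$ do not change at $\xi$, and $T$ increases by $c\,(|n|^2-\ml n,m\mr+|m|^2)$. For $c>0$ this gain is positive unless $YX\sigma=d\sigma(\beta)=0$.
\end{lem}

\begin{proof}
We may take $c=1$. The added function has gradient $\sum\sigma_i\grad\sigma_i$ and Hessian $B_1=\sum(d\sigma_i\otimes d\sigma_i+\sigma_i\Hess\sigma_i)$. By assumption $p$, $\dot p$ and $B\eta$ are unchanged at $t=0$, and therefore so are $\beta$ and the first two derivatives of $\xi(t)$ and $\eta(t)$. Since $a=0$ we have
\[
YX\sigma=\Hess\sigma(\eta,\dot\xi)+d\sigma(\dot\eta+\beta)=\tfrac d{dt}\bigl(d\sigma(\eta)\bigr)+m ,
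\]
so that $n=\frac d{dt}(d\sigma(\eta))$. The three terms of $T$ thus change by $|n|^2+\frac12\ml X^2\sigma,Y^2\sigma\mr$, by $-\ml n,m\mr$ and by $|m|^2$.
\end{proof}

We will use the following conventions.

\begin{enumerate}
\item[$\bullet$] Suppose that the Square Lemma applies on a compact set $C\subset\cZ$, and that $T>0$ at those points of $C$ where the gain vanishes. Then $T>0$ on $C$ once $c$ is large. We call this \emph{adding the square} of $\sigma$. Multiplying $\sigma$ by a function preserves the hypotheses and only rescales $m$ and $n$. Thus we may cut $\sigma$ off, and we do not mention the power of $|\xi|$ needed to give it degree one.
\item[$\bullet$] If $P$ is good on a compact set of flags, then every function $C^4$-close to $P$ is good on a neighborhood of this set.
\item[$\bullet$] In Sections \ref{sec:three}--\ref{sec:sp2} all admissible functions are even, i.e.\ invariant under the group $\Gamma\subset\mathsf{O}(\Lp)$ generated by $\Ad_\gH$ and $-I$. There will be an element $\iota\in\gH$ such that $\Ad_\iota$ is an involution, with eigenspaces $\Lk^+=\Lh\oplus\Lp^+$ and $\Lp^-$. We write $\xi=\xi_++\xi_-$. The element $\tau=-\Ad_\iota\in\Gamma$ fixes $\Lp^-$. Hence, for $\xi\in\Lp^-$,
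\begin{equation}\label{tau}
p\in\Lp^-,\qquad B(\Lp^\pm)\subset\Lp^\pm,\qquad [\xi,p]\in\Lp^+ .
\end{equation}
\item[$\bullet$] The functions $Q/|\xi|^{2d-2}$, with $Q$ a homogeneous $\Gamma$-invariant polynomial of degree $2d$, approximate every even admissible function in $C^4$. For large $d$ they realize all invariant jets of a given order at any principal orbit in the unit sphere, and the same is true for their restrictions to $\Lp^-$. Consider a semialgebraic family of flags with such poles, of dimension $m$ modulo $\Gamma$, and a semialgebraic condition on the jet which has codimension $k$ at each of them. For almost all $Q$ the condition then holds on a set of dimension at most $m-k$ modulo $\Gamma$, which is empty if $k>m$ and finite if $k=m$. We call such functions \emph{generic}. They are real analytic.
\end{enumerate}

\section{$\gK$ of rank three}\label{sec:three}

Suppose that an even $P$ defines a metric with positive flag curvature. In both cases we obtain a contradiction to Lemma \ref{criterion} a).

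\subsection{$\gK=\SU(4)$}
Let $\iota=\diag(-1,-1,1,1)$. Then $\Lp^-$ consists of the matrices $\hat Z=\bigl(\begin{smallmatrix}0&Z\\-Z^*&0\end{smallmatrix}\bigr)$, where $Z$ is a complex $2\times2$ matrix. Let $\xi$ be the unit vector in the direction of $\hat I$. We have $[\hat I,\hat Z]=\diag(C,-C)$ with $C=Z-Z^*$. If this is orthogonal to $\mathfrak{su}(2)\subset\Lh$, then $C$ is scalar, and if it is also orthogonal to $\diag(i,i,i,-3i)$, then $C=0$. Thus $[\xi,\Lp^-]\cap\Lp=0$.

By \eqref{tau} it follows that $[\xi,p]=0$, so that $p=\hat Z$ with $Z$ hermitian. Choose a nonzero traceless hermitian $Z'$ which commutes with $Z$, and let $\eta$ be the unit vector in the direction of $\hat Z'$. Then $\xi$, $\eta$ and $p$ commute. Hence $a=0$ and $\beta=[\xi,B\eta]\in[\xi,\Lp^-]\cap\Lp=0$, which gives $T=0$.

\subsection{$\gK=\Sp(3)$}
Here we adapt the use of an extremal vector in \cite[Lemma 1.1]{WZ}. Let $\iota=\diag(1,1,-1)$, so that $\Lp^-=\mathbb H^2$ and $\Lp^+$ is a hyperplane in $\mathfrak{sp}(2)$. Let $\xi$ be a maximum of $P$ on the unit sphere of $\Lp^-$, and put $\lambda=2P(\xi)$. By \eqref{tau} we have $p=\lambda\xi$, and $B\le\lambda$ on $\Lp^-$. The stabilizer of $\xi$ in $\mathfrak{sp}(2)$ is three dimensional, so it contains a unit vector $\eta\in\Lp^+$. Then $B\eta\in\Lp^+$ and $\beta\in\Lp^-$, and therefore $T=\ml B\beta,\beta\mr-\lambda|\beta|^2\le0$.

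\section{$\gK=\gG_2$}\label{sec:g2}

Let $\iota$ be the central element of $\gH=\SU(2)$. Then $\Lk^+=\mathfrak{so}(4)$, and $\Lp^+$ is its ideal belonging to a short root. The space $\Lp^-$ has dimension $8$, and $\gH$ acts freely on $\Lp^-\setminus0$. No root occurring in $\Lp^-$ is orthogonal to the root of $\Lp^+$. Hence $\ad_z$ is invertible on $\Lp^-$ for every nonzero $z\in\Lp^+$.

Let $\cF_0$ be the set of flags contained in $\Lp^-$. The symmetric space $\gG_2/\SO(4)$ has rank two, so their flats are Cartan subalgebras and $\cF_0/\gH$ has dimension $6+1-3=4$.

\begin{lem}\label{rigid}
If $(\xi,\eta)\in\cF_0$ and $x,y\in\Lp^+$ satisfy $[x,\eta]+[\xi,y]=0$, then $x=y=0$.
\end{lem}

\begin{proof}
Let $\La$ be the flat and $M\cong\Z_2^2$ the subgroup of $\exp\La$ generated by its involutions. It lies in $\SO(4)$, so it preserves $\Lp^+$ and acts on the space of solutions $(x,y)$. Each root plane of $\La$ meets $\Lk^+$ in a line $\Lk_\lambda^+$. The weight spaces of $M$ in $\Lk^+$ are the three planes $\Lk^+_\lambda\oplus\Lk^+_\mu$ with $\lambda\perp\mu$.

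If there is a nonzero solution, then there is one with $x$ and $y$ in the same weight space. If they are independent, then $\Lk_\lambda^+\subset\Lp^+$, although this line commutes with $\ker\lambda\subset\Lp^-$. If they are multiples of one vector $z\ne0$, then $z$ commutes with a nonzero combination of $\xi$ and $\eta$. Both contradict the invertibility of $\ad_z$.
\end{proof}

The $\Lp^-$-component of $[\xi,\eta]=0$ reads $[\xi_+,\eta_-]+[\xi_-,\eta_+]=0$. The injectivity in Lemma \ref{rigid} is an open condition, so every flag close to $\cF_0$ lies in $\cF_0$. Thus $\cF\setminus\cF_0$ is compact.

Let $P_0=\frac12|\xi_+|^2$, which defines a Cheeger deformation \cite{Ch}. For this function $\dot\eta_+=[\eta_+,\xi_+]$, hence $D(B\eta)=0$ and $T=|[\xi_+,\eta_+]|^2$. If $T=0$ at a flag, we can choose a basis $\xi',\eta'$ of its flat with $\eta'_+=0$. Then $[\xi'_+,\eta']=0$, and so $\xi'_+=0$. Thus $P_0$ is good on $\cF\setminus\cF_0$.

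Next let $P_1$ be generic, and consider a flag in $\cF_0\cap\cZ(P_1)$ with flat $\La$. The vectors $x=[\xi,p]$ and $y=[\eta,p]$ lie in $\Lp^+$, and the Jacobi identity gives $[x,\eta]+[\xi,y]=0$. Hence $p\in\La$ by Lemma \ref{rigid}. We claim that $\beta\ne0$. At a fixed flag, $p$ can be any vector in the $5$-dimensional space $\Lp^-\cap[\Lh,\xi]^\perp$, so the condition $p\in\La$ has codimension $3$. Keeping $p$ fixed, we can change $B\eta$ by any vector in the $4$-dimensional subspace orthogonal to $\xi$. The centralizer of $\xi$ meets this subspace in dimension at most $2$. So $p\in\La$ and $\beta=0$ have codimension at least $5>4$, which proves the claim.

The Square Lemma now applies to $P_1$ and $\sigma=\xi_+$ on $\cF_0\cap\cZ(P_1)$, and $d\sigma(\beta)=\beta\ne0$. As the gradient of $P_0$ vanishes on $\Lp^-$, adding $cP_0$ does not change $\cF_0\cap\cZ$. Therefore $P_1+cP_0$ is good on $\cF_0$ for large $c$. It is also good on $\cF\setminus\cF_0$, being a positive multiple of a small perturbation of $P_0$. Lemma \ref{criterion} b) finishes this case.

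\section{$\gK=\Sp(2)$}\label{sec:sp2}

Let $\gH$ be generated by $h=\diag(\ell i,i)$ with $\ell=1$ or $3$, and let $\iota=\exp(\pi h/2)$. Then $\Lk^+\cong\mathfrak u(2)$, $\dim\Lp^+=3$ and $\dim\Lp^-=6$, and the maximal abelian subspaces of $\Lp^-$ are Cartan subalgebras. The flats are the Cartan subalgebras orthogonal to $h$. The words regular and singular refer to the adjoint action of $\gK$. We will make $P$ good on larger and larger sets of flags, starting with the most special ones.

\subsection{The flags}
A pole is \emph{exceptional} if it has nontrivial isotropy in $\Ad_\gH$. Any other pole has isotropy group $\{I,\tau\}$ in $\Gamma$ if it lies in $\Lp^-$, and trivial isotropy otherwise. In the last case we call it \emph{free}. A flat, or a flag in it, is \emph{degenerate} if the flat contains a nonzero vector which commutes with $h$. An \emph{equilibrium} is a unit vector $\xi\in\Lp^-$ with $[\xi,p]=0$.

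If $\ell=1$, then $\gK/\gH=\SO(5)/\SO(2)$. We can write $\Lp^+=\R^3$ and $\Lp^-=\C^3$, where $[x,w]=x\times w$ and $\gH$ acts on $\C^3$ by scalars. The exceptional poles are the unit vectors in $\Lp^+$, and they are singular. The degenerate flats are spanned by $x\in\R^3$ and a complex multiple of $x$ in $\C^3$. The function
\[
\sigma_0(\xi)=\xi_+\times\xi_-\in\C^3
\]
vanishes on them, and at their free poles $d\sigma_0$ has rank $4$.

If $\ell=3$, then $\Lp=\Lm_0\oplus\Lm_1\oplus\Lm_2\oplus\Lm_3$, where $\Ad_\gH$ acts on $\Lm_j$ with weight $j$. Here $\Lm_1$ is the sum of the root planes of $2e_2$ and $e_1-e_2$, while $\Lm_2$ and $\Lm_3$ are those of $e_1+e_2$ and $2e_1$. The line $\Lm_0$ is regular and its centralizer contains $h$, so no flat is degenerate. An exceptional pole lies in $\Ll=\Lh\oplus\Lm_0\oplus\Lm_j\cong\mathfrak u(2)$ for $j=2$ or $3$. The center of $\Ll$ is not orthogonal to $h$, so regular vectors in $\Ll$ are not poles. The singular unit vectors in $\Ll\cap\Lp$ form finitely many $\gH$-orbits.

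On the $8$-dimensional manifold of Cartan subalgebras, the two equations defining a flat are independent at the nondegenerate flats. The degenerate flats form a $3$-dimensional family. Consequently, modulo $\Gamma$ and away from exceptional poles, all flags form a family of dimension $6$, those with singular pole one of dimension $5$, and the degenerate ones a family of dimension $3$.

Given a flag, let $\tilde\eta(t)\in\Lk$ solve $D\tilde\eta=0$ with $\tilde\eta(0)=\eta$, and put $\varphi(t)=\ml\tilde\eta(t),h\mr$. Then $\varphi(0)=0$, and $\dot\varphi(0)=-dP([\eta,h])$ vanishes exactly on $\cZ$. We call the flag \emph{permanent} if $\varphi\equiv0$. In that case $(\xi(t),\tilde\eta(t))$ is a permanent flag for every $t$.

We will make constant use of the odd invariant polynomial
\[
s(\xi)=\ml\xi^3,h\mr ,
\]
where $\xi^3$ is the matrix cube. At a flag $\xi^3=\mu\xi+\nu\eta$. On the unit circle of a flat, $\nu$ is a nonzero multiple of $\sin4\theta$, where $\theta$ is the angle with a wall. So it vanishes exactly at the singular poles, and only to first order. Since $\xi(t)$ and $\tilde\eta(t)$ evolve by the same conjugation, $s(\xi(t))=\nu\varphi(t)$, and hence
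\begin{equation}\label{sj}
X^js=\nu\,\varphi^{(j)}(0),\qquad X_\phi s=-\nu\,d\phi([\eta,h]).
\end{equation}
Thus $s$ vanishes on all flats, and in particular on all singular vectors in $\Lp$. A regular unit vector is a pole if and only if $s=0$. Then $\eta$ is unique up to sign, and the flag is in $\cZ$ if and only if $Xs=0$. At a singular pole, \eqref{sj} shows that $YX^js$ is a nonzero multiple of $\varphi^{(j)}(0)$.

\begin{lem}\label{generic}
For generic $P$ the following hold.
\begin{enumerate}
\item[a)] If a flag is permanent, then its pole is exceptional or an equilibrium, or else the pole is regular and $YXs\neq0$.
\item[b)] If the pole of a flag is a regular equilibrium, then $\beta\ne0$.
\item[c)] On degenerate flags with regular pole we have $X\sigma_0\ne0$, and $d\sigma_0(\beta)$ is a real multiple of $X\sigma_0$ only on finitely many $\Gamma$-orbits.
\end{enumerate}
\end{lem}

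\begin{proof}
a) First consider a nondegenerate flag with free pole, so that $[\eta,h]\notin\R[\xi,h]$. Modulo $\xi$, the vector $p$ is arbitrary in the $7$-dimensional space $\Lp\cap\{\xi,[\xi,h]\}^\perp$. There are three cases.

Suppose that $\dot\xi\notin\R[\xi,h]$. For $j\ge2$, the number $\varphi^{(j)}(0)$ equals $-d^jP(\dot\xi,\dots,\dot\xi,[\eta,h])$ plus terms in lower derivatives of $P$. So its vanishing is a new condition for each $j$. Seven of these conditions exclude permanent flags.

Suppose that $\dot\xi\in\R[\xi,h]$ and $\xi$ is regular. Then $p$ lies in the flat, which has codimension $6$. By \eqref{sj}, $YXs=0$ is a further condition, on $\ml B\eta,[\eta,h]\mr$. So $YXs\ne0$ for generic $P$.

Suppose that $\dot\xi\in\R[\xi,h]$ and $\xi$ is singular, with centralizer $\R\xi\oplus\Ls$, $\Ls\cong\mathfrak{su}(2)$. Then $p\in\R\xi+\R h+v$ for some $v\in\Ls$, which has codimension $4$, and $\varphi(t)=\ml e^{-t\ad_v}\eta,h\mr$. If $h_\Ls\ne0$, the flag is permanent only if $v$ is a multiple of $\eta$ or of $h_\Ls$. The total codimension is then $6>5$. If $h_\Ls=0$, then $\xi$ is the pole of a $2$-sphere of flags. Such poles form a family of dimension at most $3<4$. So this case does not occur for a permanent flag.

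Next consider a degenerate flag with free pole, whose flat contains the unit vector $x\in\Lp^+$. The condition $x\times p_-=0$ has codimension $4>3$. So the parallel translate of $x$ leaves $\Lp^+$ immediately. Since the singular unit vectors of a flat are isolated, a permanent flag of this kind is nondegenerate for small $t\ne0$. Finally, a pole in $\Lp^-$ which is not an equilibrium leaves $\Lp^-$ immediately by \eqref{tau}.

Hence a permanent flag whose pole is neither exceptional nor an equilibrium flows into one of the three cases above, necessarily the second. There the flag is stationary, so the original flag is in the second case as well.

b) The poles in $\Lp^-$ form a family of dimension $4$ modulo $\Gamma$. The conditions that $p$ and $B\eta$ lie in the flat have codimension $3$ each.

c) The vectors $[\xi,v]$ with $v\in\Lp\cap\{\xi,[\xi,h]\}^\perp$, together with $[\xi,h]$ and the flat, span $\Lp$. The last two lie in the kernel of $d\sigma_0$. So $v\mapsto d\sigma_0([\xi,v])$ has rank $4$. Applied to $p$ and to $B\eta$, this shows that the two conditions have codimension $4$ and $3$.
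\end{proof}

Each of the steps \ref{equi}--\ref{rest} below begins by replacing $P$ with a nearby generic function. This preserves what has been achieved, since the equilibria of a nearby function lie close to those of $P$.

\subsection{Exceptional poles}
If $p=0$ at $\xi$, then $T=\ml B\beta,\beta\mr$ by Lemma \ref{criterion} a).

For $\ell=1$ let $P=\frac12\ml B\xi_-,\xi_-\mr$, where $B$ is a positive definite hermitian matrix with no eigenvector in $\R^3$, compare \cite{XW}. It suffices that the kernel of $\operatorname{Im}B$ be a line which is not an eigenline of $\operatorname{Re}B$. A flag with pole $x\in\Lp^+$ has $\eta\in\C x$. Thus $\beta=x\times B\eta\ne0$ and $T>0$.

For $\ell=3$ let $\xi\in\Ll$ be exceptional. The vectors $\eta$ which complete $\xi$ to a flag span a plane $Z\subset\Ll^\perp$, the centralizer of $\xi$ in $\Ll^\perp$. If $\xi\in\Lm_3$, then $Z$ is one of the two root planes in $\Lm_1$. Otherwise the isotropy group $\Gamma_\xi$ is cyclic of order $2$, $3$ or $4$, and $\Ll^\perp$ is a sum of three equivalent $2$-dimensional representations. In either case there is a $\Gamma_\xi$-equivariant isometric embedding $J\colon Z\to\Ll^\perp\cap Z^\perp$, which we extend by $0$. Using a slice, we choose $P$ near the orbit of $\xi$ such that at $\xi$ we have $p=0$, $B=0$ on $\Ll\cap\Lp$, and $B=2I+J+J^*$ on $\Ll^\perp$. Then $\beta=[\xi,J\eta]$ is a nonzero vector in $\Ll^\perp$, and $T>0$.

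Thus we may assume that $P$ is good over the exceptional poles.

\subsection{Singular equilibria}\label{equi}
Let $\Lambda$ be the set of singular unit vectors in $\Lp^-$. It is a union of $3$-dimensional orbits of the group with Lie algebra $\Lk^+$, and the equilibria in $\Lambda$ are the critical points of $P|_\Lambda$. Since $P$ is generic, the non-exceptional ones form finitely many orbits. We treat them one at a time by local changes which do not affect $P|_\Lambda$.

Let $\xi$ be such a point. Its centralizer is $\R\xi\oplus\Ls^+\oplus\Ls^-$, with $\Ls^+\subset\Lk^+$ a line and $\Ls^-\subset\Lp^-$ a plane, and $\Lp^-=\R\xi\oplus\Ls^-\oplus T_\xi\Lambda$. By adding a function which vanishes on $\Lambda$, we can change $p$ by any vector in $\Ls^-$. We can then change $B|_{\Ls^-}$ by any linear map into the plane $T_\xi\Lambda\cap[\xi,h]^\perp$. So we may assume that
\[
p\notin\R\xi,\qquad\text{and}\qquad [\xi,B\eta]\ne0\quad\text{for all }\eta\in\Ls^-\setminus0 .
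\]
Since $\dot\xi=0$, every function $\sigma$ satisfies $X\sigma=X^2\sigma=0$ and $YX\sigma=d\sigma([\eta,p]+[\xi,B\eta])$ at $\xi$. We add two squares. Both are defined on a slice through $\xi$ and are extended by invariance.

First let $\sigma$ be $\tau$-invariant, vanish on $\Lambda$, and have the projection onto $\Ls^-$ as its differential at $\xi$. If $\eta\in\Ls^+\cap\Lp$, then $Y\sigma=0$ and $YX\sigma=[\eta,p]\ne0$. So adding the square makes $P$ good on these flags, if there are any. It changes $B$ by a multiple of the projection onto $\Ls^-$, which does not affect $[\xi,B\eta]$.

Then let $\sigma$ be the projection onto $V=\Lp^+\cap(\Ls^+)^\perp$. For every flag in $\cZ$ with pole $\xi$ we have $\eta_\pm\in\Ls^\pm$, and hence $Y\sigma=0$. Moreover $[\eta,p]\in\Ls^+\oplus\Ls^-$ and $[\xi,B\eta_+]\in\Lp^-$ are orthogonal to $V$, while $[\xi,B\eta_-]\in V$ because $a=0$. Thus $YX\sigma=[\xi,B\eta_-]$, which vanishes only if $\eta_-=0$. Adding the square makes $P$ good over $\xi$.

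\subsection{Singular poles}
For $j\ge1$ let $\cZ^j$ be the compact set of flags with singular pole at which $YX^is=0$ for all $i\le j$. By \eqref{sj}, $\cZ^1$ consists of all flags in $\cZ$ with singular pole. Since $P$ is analytic, the intersection of all $\cZ^j$ consists of permanent flags. By Lemma \ref{generic} a) and the previous two steps, $P$ is good on this intersection, and hence on $\cZ^N$ for some $N$.

Put $\sigma_j=X^js$. We add the squares of $\sigma_{N-1},\dots,\sigma_1$ in this order. The singular set is invariant under the flow of every admissible function. So $\sigma_j$ and all its derivatives along such flows vanish on it, and the Square Lemma applies to $\sigma_j$ on $\cZ^j$.

Adding the square of $\sigma_i$ does not change $p$ on the singular set. It changes $X\sigma_j$ by a sum of products of two functions which vanish there. Thus throughout the process $\cZ^1$ is unchanged, and $YX\sigma_j=Y\sigma_{j+1}$ at singular poles. This number is nonzero on $\cZ^j\setminus\cZ^{j+1}$. So if $P$ is good on $\cZ^{j+1}$, adding the square of $\sigma_j$ makes it good on $\cZ^j$. At the end $P$ is good over all singular poles.

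\subsection{Regular equilibria and degenerate flags}
The flags in question with $T\le0$ now form a compact set of flags with regular poles. So we may cut off all changes near the singular set. The degenerate flats meet $\Lp^-$ only in singular vectors, and hence the two cases can be treated independently.

At a regular equilibrium we have $\eta\in\Lp^-$. The Square Lemma applies to $\sigma=\xi_+$, and $d\sigma(\beta)=\beta\ne0$ by Lemma \ref{generic} b). Adding the square does not move the equilibria and makes $P$ good over them.

For a regular vector $\xi\in\Lk$, let $\vartheta(\xi)$ be the angular coordinate of its conjugate in a fixed Weyl chamber. This function is even and $\Ad_\gK$-invariant. We choose the sign of $\eta$ so that $Y\vartheta=1$.

Degenerate flags with regular pole lie in $\cZ$, since $[\eta,h]\in\R[\xi,h]$. Let $\vartheta_1,\dots,\vartheta_r$ be the distinct values of $\vartheta$ on the finitely many orbits in Lemma \ref{generic} c). On degenerate flags with $\vartheta=\vartheta_j$, the Square Lemma applies to $\sigma=\sigma_0\prod_i(\vartheta-\vartheta_i)$, and $YX\sigma$ is a nonzero multiple of $X\sigma_0$. We add this square. As $\sigma$ vanishes on the degenerate flats, this changes neither $p$ nor $\beta$ on any degenerate flag.

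Then let $\sigma=\sigma_0\wedge X\sigma_0$, the exterior product being taken over $\R$. It vanishes on the degenerate flats and satisfies $X\sigma=0$ there. Moreover $d\sigma(\beta)=d\sigma_0(\beta)\wedge X\sigma_0$ is nonzero except at flags where $P$ is already good. Adding the square makes $P$ good on all degenerate flags.

\subsection{The remaining flags}\label{rest}
The Square Lemma applies to $\sigma=s$ on all of $\cZ$. Thus it suffices to achieve $T>0$ on the subset of $\cZ$ where $YXs=0$. Let $\cB$ be the compact part of this subset where $T\le0$. By the previous steps and Lemma \ref{generic} a), the flags in $\cB$ have regular pole and are neither degenerate nor permanent. We remove them by a rapid oscillation in $\vartheta$, in the manner of the corrugations of convex integration \cite{Gr}.

We first claim that there are admissible functions $\phi_1,\dots,\phi_r$ whose supports meet the unit sphere in a compact set $\Omega$ of regular vectors, such that
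\begin{enumerate}
\item[(i)] $X^2\phi_j=0$ near $\{s=0\}$;
\item[(ii)] no permanent flag has its pole in $\Omega$;
\item[(iii)] if $X_{\phi_j}s=0$ for all $j$ at a regular pole, then all $\phi_j$ vanish to infinite order at this pole, and this does not happen on $\cB$.
\end{enumerate}
To see this, let $(\xi,\eta)\in\cB$. We work in the unit sphere modulo $\gH$, which is a manifold near $\xi$. By analyticity $s(\xi(t))\ne0$ for small $t\ne0$. So there is an arbitrarily small flow box around $\xi$ whose two ends miss $\{s=0\}$. If $\xi\in\Lp^-$, then $\tau$ reverses the flow, and we take the box to be $\tau$-invariant.

Let $\chi$ be a $\Gamma_\xi$-invariant bump function supported in the box, with $\chi(\xi)>0$, which is constant along the flow near $\{s=0\}$ and vanishes to infinite order at its zeros. The vector $[\eta,h]$ is nonzero in the quotient and is fixed by $\Gamma_\xi$. Averaging a suitable flow box coordinate therefore gives a $\Gamma_\xi$-invariant function $\psi$ with $X^2\psi=0$ and $d\psi([\eta,h])\ne0$. If the box was chosen small enough, the last inequality holds at all poles in it. We cover the poles of $\cB$ by finitely many sets $\{\chi>0\}$. The $\phi_j$ are the functions $\chi$ and $\chi\psi$, extended by invariance and homogeneity.

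Now (i) is clear, and (ii) holds because every trajectory in a box reaches one of its ends. By \eqref{sj}, $X_\chi s=X_{\chi\psi}s=0$ at a regular pole forces $\chi=0$, which gives (iii).

Let $\omega\in\R/2\pi\Z$ and $U(\xi,\omega)=\sum_jj^{-1}\phi_j(\xi)\sin j\omega$. Let $\Psi(\xi,\omega)$ be a family of admissible functions supported over $\Omega$, to be chosen below. For large $k$ put
\[
P_k(\xi)=P(\xi)+k^{-1}U(\xi,k\vartheta(\xi))+k^{-2}\Psi(\xi,k\vartheta(\xi)).
\]
In what follows, derivatives of $U$ and $\Psi$ along flows are taken with $\omega$ fixed, and we then substitute $\omega=k\vartheta$. Functions of $\vartheta$ Poisson commute with all invariant functions, as $\vartheta$ is $\Ad_\gK$-invariant. Hence
\begin{equation}\label{limit}
X_{P_k}s=Xs+O(1/k),\qquad YX_{P_k}s=f+O(1/k),
\end{equation}
where
\[
f(\xi,\omega)=YXs+\sum_j(X_{\phi_j}s)\cos j\omega .
\]
Here we extend $Y$ to the regular unit vectors as the gradient of $\vartheta$.

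We next compute $T(P_k)$ at a flag in $\cZ(P_k)$ with pole in $\Omega$. Its trajectory stays in a level set $\vartheta=\theta_0$. With $\omega=k\theta_0$ fixed, Taylor expansion gives
\[
P_k=P^0+(\vartheta-\theta_0)P^1+\tfrac12(\vartheta-\theta_0)^2P^2+O(|\vartheta-\theta_0|^3),
\]
where
\[
P^0=P+k^{-1}U+k^{-2}\Psi,\qquad P^1=U_\omega+k^{-1}\Psi_\omega,\qquad P^2=kU_{\omega\omega}+\Psi_{\omega\omega}.
\]
The remainder does not affect $p$ or $B$ along the trajectory, and so it does not affect $T$. The quadratic term leaves $p$ unchanged and adds $B_1=P^2\,d\vartheta\otimes d\vartheta$ to $B$. Along the trajectory the gradient of $\vartheta$ in $\Lk$ is $\tilde\eta(t)$. Since $a=0$ at $t=0$, both $\eta(t)$ and $\tilde\eta(t)_\Lp$ equal $\tilde\eta(t)+O(t^2)$. As $\eta(t)$ and $\tilde\eta(t)$ are unit vectors, it follows that
\[
B_1\eta=P^2\tilde\eta+O(t^2),\qquad \ml B_1\eta,\eta\mr=P^2+O(t^4).
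\]
Thus $\beta$ is unchanged, and it is orthogonal to $\eta$ and to $D(B_1\eta)$. So the quadratic term contributes exactly $\frac12X_{P^0}^2P^2$ to $T$. By (i) the term $kX^2U_{\omega\omega}$ vanishes, and we obtain
\begin{equation}\label{Tk}
T(P_k)=T_\infty(\xi,\omega)+\tfrac12X^2\Psi_{\omega\omega}+O(1/k),
\end{equation}
where
\[
T_\infty=T\bigl(P+(\vartheta-\theta_0)U_\omega\bigr)+\tfrac12(XX_U+X_UX)U_{\omega\omega}.
\]
The function $T_\infty$ is continuous and does not depend on $k$ or $\Psi$. It equals $T(P)$ wherever all $\phi_j$ vanish to infinite order.

For $i\ge1$ consider the compact sets
\[
\cC^i=\{(\xi,\omega)\mid \xi\in\Omega,\ f=0,\ s=Xs=\dots=X^is=0\}.
\]
By (ii) and analyticity, $\cC^N$ is empty for some $N$. The mean value of $f^2$ over $\omega$ is $\overline{f^2}=(YXs)^2+\frac12\sum(X_{\phi_j}s)^2$. The function $W=\overline{f^2}-f^2$ has mean value zero, and it vanishes to infinite order wherever all $\phi_j$ do. So we can define a periodic $\Psi$, of mean value zero and supported over $\Omega$, by
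\[
\Psi_{\omega\omega}=W\sum_{i=1}^{N-1}c_i\,(X^is)^2\qquad\text{on the unit sphere.}
\]
We choose $c_{N-1},\dots,c_1$ in this order, so that after step $i$ the function $T_\infty+\frac12X^2\Psi_{\omega\omega}$ formed with the terms chosen so far is positive on $\cC^i$. On $\cC^i$ the $i$-th term contributes $c_i\overline{f^2}\,(X^{i+1}s)^2\ge0$. If this vanishes, there are two possibilities. Either the point lies in $\cC^{i+1}$, where the function is positive already. Or $\overline{f^2}=0$. Then by (iii) all $\phi_j$, and hence $W$, vanish to infinite order, and the flag is not in $\cB$ although $YXs=0$. So the function equals $T(P)>0$ there. Thus a large $c_i$ will do.

By \eqref{limit}, if $k$ is large, a flag in $\cZ(P_k)$ with $YX_{P_k}s=0$ and pole in $\Omega$ has $(\xi,k\vartheta)$ as close to $\cC^1$ as we wish. Hence $T(P_k)>0$ there by \eqref{Tk}. Near poles outside of $\Omega$ we have $P_k=P$, and no flag of $\cB$ has such a pole. Adding the square of $s$ to $P_k$ now gives an even function which is good on $\cF$. By Lemma \ref{criterion} b), this completes the proof of Theorem \ref{A}.

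\section{$\gK=\SO(n+2)$, non-reversible metrics}\label{sec:stiefel}

Let $\gH=\SO(n)$ with $n\ge2$. Then $\Lp=\R e\oplus\C^n$, where the unit vector $e$ commutes with $\Lh$ and $[e,w]=iw$. We write $\xi=re+w$.

Every flat contains a nonzero $w\in\C^n$. The $\C^n$-component of $[\xi,w]$ is $irw$, so $r=0$ on the flat. The flats are thus the maximal abelian subspaces of the Grassmannian $\SO(n+2)/\SO(n)\SO(2)$, and the flags are given by
\[
\xi=e^{iv/2}(\cos\theta\,e_1+i\sin\theta\,e_2),\qquad \eta=\pm\partial_\theta\xi ,
\]
with $e_1,e_2\in\R^n$ orthonormal.

Let $z=w\cdot w/|w|^2$, where the product is complex bilinear. On flags $z=\rho e^{iv}$ with $\rho=\cos2\theta$. Put $\psi=v+\rho^2$ and
\[
x+iy=ze^{i|z|^2}=\rho e^{i\psi},\qquad f=x+\tfrac12y^2(1-x^2).
\]
Let $P_1$ be an admissible function which equals $|w|^2f$ near $r=0$, and let
\[
P=r|\xi|+\delta P_1 .
\]
To first order, $r|\xi|$ is the deformation by navigation used in \cite{XD2}.

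Let $h\in\Lh$ be the rotation in the plane of $e_1$ and $e_2$. The derivative of $|w|^2$ in the direction $[h,\eta]$ vanishes, and that of $z$ is $\pm2ie^{iv}$. The term $r|\xi|$ does not contribute to $a$. So $df(ie^{iv})=0$ on $\cZ$, and $\cZ$ does not depend on $\delta\neq0$. We have
\[
f_v=-my,\qquad m=1-x(1-x^2+y^2)\ge1-2|x|(1-x^2)>0 .
\]
Dividing by $\rho$, and using continuity at $\rho=0$, we find $df(ie^{iv})=-m\sin\psi$. Hence $\sin\psi=0$ on $\cZ$.

On flags $Xr=\ml p,[e,\xi]\mr=2\delta f_v$. Thus the Square Lemma applies to $\sigma=r$ on all of $\cZ$, and there
\[
YXr=\pm2\delta f_{v\theta}=\pm8\delta m\rho^2\sin2\theta .
\]
It therefore suffices to show that $T>0$ at the flags with $\sin\psi=0$ and $\rho\in\{0,\pm1\}$.

For orthonormal pairs the Hessian of $r|\xi|$ maps $\eta$ to $r(\eta)\xi+r(\xi)\eta$. So $\beta$ and $D(B\eta)$ are $O(\delta)$ on flags, and along the flow
\[
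\ml B\eta,\eta\mr=r+\delta\Hess P_1(\eta,\eta).
\]
On flags $\Hess P_1(\eta,\eta)=f_{\theta\theta}+2f$. For $\delta=0$ the flow preserves the set of flags and is given by $-2\partial_v$. Hence $X^2r=-4\delta f_{vv}+O(\delta^2)$, and on $\cZ$
\[
T=2\delta\,\partial_v^2(f_{\theta\theta}+f)+O(\delta^2).
\]
Now $\partial_\theta^2=4(1-\rho^2)\partial_\rho^2-4\rho\,\partial_\rho$. Near $\rho=0$ we have $f=\rho\cos v+\frac12\rho^2\sin^2v+O(\rho^3)$. So at $\rho=0$ we get $f_{\theta\theta}+f=4\sin^2v$, whose second derivative is $8$ where $\sin v=0$. At $\rho=\pm1$ we have $\rho x_\rho=x-2y$, $\rho y_\rho=y+2x$ and $1-x^2=y^2$, and so
\[
f_{\theta\theta}+f=-3x+8y+4y^2+O(y^3).
\]
Its second derivative at $y=0$ is $3x+8\ge5$. Thus $T>0$ at these flags for small $\delta>0$. Adding the square of $r$ makes $P$ good on $\cF$, and Theorem \ref{B} follows from Lemma \ref{criterion} b).

\section*{Final Remarks}

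We have not classified the non-reversible metrics in odd dimensions, and that problem remains open. Theorem \ref{B} shows that its answer cannot be the Riemannian list together with finitely many exceptions. It also shows that the Block Lemma, on which the induction in \cite{WZ} rests, fails for non-reversible metrics. The arguments of Section \ref{sec:three} depend on \eqref{tau}, so they say nothing about non-reversible metrics on the last two spaces in Table A.

As a manifold, $\gG_2/\SU(2)$ is the Stiefel manifold $\SO(7)/\SO(5)$. It thus carries a positively curved non-reversible metric which is invariant under $\SO(7)$, and a reversible one which is invariant under $\gG_2$. By Theorem \ref{A}, no positively curved metric on it is both reversible and $\SO(7)$-invariant.

\end{document}
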